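\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Log}{Log}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\ep{\varepsilon}
\def\mb{\mathbf{m}}
\def\tb{\mathbf{t}}
\def\eb{\mathbf{e}}
\def\cW{\mathcal{W}}

\begin{document}

\title{Two-sided bounds for Seshadri constants by Okounkov bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ito proved that the multi-point Seshadri constants of a graded linear series
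are at least those of any of its Okounkov bodies.
We prove a converse: in dimension $n$, the generic infinitesimal Okounkov body
determines all these constants up to the factor $2^{1-1/n}$, and this factor is optimal.
We extend both inequalities to big $(1,1)$-classes on compact K\"ahler manifolds.
We also show that the supremum over all Okounkov bodies can be strictly smaller than the Seshadri constant,
whereas for a transcendental big class and sufficiently many equal weights
the Seshadri constant is attained by an Okounkov body which is a simplex.
\end{abstract}

\maketitle

\section{Introduction}

We study how much is lost when Seshadri constants are estimated by Okounkov bodies.

\vspace{3mm}

We begin with the construction of Lazarsfeld--Musta\c{t}\u{a} \cite{LM} and Kaveh--Khovanskii \cite{KK}.
Let $W_\bullet$ be a graded linear series on a complex variety of dimension $n\geq 2$.
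We assume that it is \textit{birational}, that is,
ratios of elements of $W_k$ generate the function field for $k \gg 0$.
Choose local coordinates $z$ at a smooth point and a monomial order $>$ on $\N^n$,
and let $\nu(s)$ be the least exponent in the expansion of a nonzero section $s$.
The \textit{Okounkov body} $\Delta_{z,>}(W_\bullet)$ is the closed convex hull
of the points $\nu(s)/k$ with $0 \neq s \in W_k$.
We call it a \textit{generic infinitesimal Okounkov body}
if $z$ is centered at a very general point and $>$ is the degree-lexicographic order.

Next, let $\mb=(m_1,\ldots,m_r)$ be a weight, always arranged so that $m_1 \geq \cdots \geq m_r>0$.
The \textit{Seshadri constant} $\ep(W_\bullet;\mb)$ is the supremum of the numbers $t$
such that some $W_k$ separates $(\lceil ktm_1\rceil,\ldots,\lceil ktm_r\rceil)$-jets at $r$ general points.
An $n$-dimensional convex set $\Delta \subset \R^n$ has a Seshadri constant $\ep(\Delta;\mb)$ as well,
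namely that of the series on $(\C^\times)^n$ spanned in degree $k$ by the monomials with exponents in $k\Delta$.
Ito \cite[Theorem 5.8]{It1} proved that
\begin{equation}\label{ito}
\ep(W_\bullet;\mb) \geq \ep(\Delta_{z,>}(W_\bullet);\mb)
\end{equation}
for all $z$, $>$ and $\mb$.

Equality can be achieved in two known situations.
For $r=1$, generic infinitesimal bodies give equality,
by K\"uronya--Lozovanu \cite{KL} and Park--Shin \cite{PS}.
For an ample line bundle and sufficiently many equal weights,
OpenAI \cite{OA1,OA2} proved that the Seshadri constant attains the volume bound,
and Ito's account \cite{It2} of that proof shows that a complete intersection flag gives equality in \eqref{ito}.
For several points, Trusiani \cite{Tr} and Shin \cite{Sh} obtained exact formulas from other convex bodies,
built from a flag at each of the points.

Our first result says that a single ordinary Okounkov body controls the Seshadri constants
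from both sides, for all weights at once.

\begin{thm}[Special case of Theorem \ref{main}]\label{special}
Let $L$ be a big line bundle on a projective variety of dimension $n$,
and $\Delta$ a generic infinitesimal Okounkov body of $L$. Then
\[
\ep(\Delta;\mb) \leq \ep(L;\mb) \leq 2^{1-1/n}\,\ep(\Delta;\mb)
\]
for every $r$ and every $\mb$.
For each $n$, the constant $2^{1-1/n}$ is optimal.
\end{thm}

Here is the idea of the proof.
The body $\Delta$ retains two invariants of $L$, the volume and the one-point Seshadri constant.
Each gives an upper bound for $\ep(L;\mb)$,
so we need a lower bound for $\ep(\Delta;\mb)$ in terms of the same two invariants.
If a subvariety computing a multi-point constant contains at least two of the points,
then moving one point produces a covering family, and a covering family bounds the volume.
This idea is due to K\"uchle \cite{Ku}, who treated equal weights on projective varieties.
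We carry it out for weighted chains of infinitely near points on K\"ahler manifolds.
Such a chain is described by one coordinate system, so it can also be used to construct Okounkov bodies.

\vspace{2mm}

Big $(1,1)$-classes on compact K\"ahler manifolds have Seshadri constants too,
and they have Okounkov bodies by the work of Deng \cite{Den}
and Darvas--Reboulet--Witt Nystr\"om--Xia--Zhang \cite{DRWXZ}
(see Definitions \ref{def sc} and \ref{def body}).
To state the general result, put $|\mb|_n=\sum_i m_i^n$ and
\[
N(\mb)=\max_{2 \leq k \leq r}\Big(\frac{k}{k-1}\Big)^{n-1}(m_1^n+\cdots+m_k^n),
\qquad
C(\mb)=\Big(\frac{N(\mb)}{|\mb|_n}\Big)^{1/n},
\]
with $N(\mb)=m_1^n$ if $r=1$.
Then $1 \leq C(\mb) \leq 2^{1-1/n}$, and $C(\mb) \to 1$ as $m_1^n/|\mb|_n \to 0$.
For the weight $1^r=(1,\ldots,1)$ with $r \geq 2$, we have
$N(1^r)=\max\{2^n,\ r^n/(r-1)^{n-1}\}$.

\begin{thm}\label{main}
Let $\cW$ be either a birational graded linear series on an $n$-dimensional variety,
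or a big $(1,1)$-class on an $n$-dimensional compact K\"ahler manifold.
\begin{itemize}
\item[(1)] We have $\ep(\cW;\mb) \geq \ep(\Delta_{z,>}(\cW);\mb)$ for all $z$, $>$ and $\mb$.
\item[(2)] If $\Delta$ is a generic infinitesimal Okounkov body of $\cW$,
then $\ep(\cW;\mb) \leq C(\mb)\,\ep(\Delta;\mb)$ for all $\mb$.
\item[(3)] If $r \geq 2$ and $r^n \leq 2^n(r-1)^{n-1}$, in particular if $r=2$,
then the constant $C(1^r)=2r^{-1/n}$ in {\rm (2)} is optimal,
already for ample line bundles on abelian varieties.
\end{itemize}
\end{thm}

For graded linear series, (1) is Ito's theorem.
For big classes, we replace his degeneration of sections by a gluing of plurisubharmonic functions,
in the spirit of Witt Nystr\"om \cite{WN}.

One might hope that \eqref{ito} becomes an equality after taking the supremum over $z$ and $>$.
This is false in every dimension $n \geq 2$ and for every pair of unequal weights.

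\begin{thm}\label{gap}
Let $\mb=(m_1,m_2)$ with $m_1>m_2$, and let $\lambda>0$ satisfy
\[
\frac{m_1^n+m_2^n}{m_1^n+m_1^{n-1}m_2}<\lambda^n<1 .
\]
There is a polarized abelian variety $(X,L)$ of dimension $n$ such that
$\ep(\Delta_{z,>}(L);\mb) \leq \lambda\,\ep(L;\mb)$
for every local coordinate system $z$ on $X$ and every monomial order $>$.
\end{thm}

With many equal weights, we do obtain equality for transcendental classes, without assuming nefness.
Let $N^1(X) \subset H^{1,1}(X,\R)$ be the real span of the classes of divisors.
It contains no big class if $X$ is not projective.

\begin{thm}\label{equality}
Let $\alpha \notin N^1(X)$ be a big class on a compact K\"ahler manifold $X$ of dimension $n$.
For every sufficiently large $r$, there are $z$ and $>$ such that
\[
\Delta_{z,>}(\alpha)=\{\, u \in \R^n_{\geq 0} \mid u_1/r+u_2+\cdots+u_n \leq t \,\},
\qquad t=\sqrt[n]{\vol(\alpha)/r},
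\]
and $\ep(\alpha;1^r)=\ep(\Delta_{z,>}(\alpha);1^r)=t$.
\end{thm}

Two questions are not settled here.
We do not know whether the supremum over all Okounkov bodies equals $\ep(W_\bullet;1^r)$
for every series and every $r$.
Nor do we know the best constant in Theorem \ref{special} if the body may depend on $\mb$.

\vspace{2mm}

Section 2 fixes notation and lists the results we quote.
Section 3 treats Seshadri constants of big classes, and Section 4 treats chains of infinitely near points.
The theorems are proved in Section 5.

\section{Notations and conventions}

We work over $\C$ in dimension $n \geq 2$.
Unless stated otherwise, $X$ is a connected compact K\"ahler manifold of dimension $n$.
A \textit{subvariety} is an irreducible closed analytic subset of positive dimension, possibly $X$ itself.
A \textit{modification} is a composition of blow-ups with smooth centers.
We often use one letter for a class and its pullbacks, and for a divisor and its class.
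We normalize $dd^c$ so that $dd^c\log|f|^2$ is the current of integration on the divisor of $f$.

We write $\Sigma(a_1,\ldots,a_n)=\{u \in \R^n_{\geq 0} \mid \sum u_i/a_i \leq 1\}$,
and $\Vol(\Delta)$ for $n!$ times the Euclidean volume of $\Delta$.
If a convex set $\Delta$ has empty interior, we put $\ep(\Delta;\mb)=0$.
We use the following facts from \cite[Section 4 and Lemma 3.9]{It1}.
On $n$-dimensional convex sets, $\ep(\Delta;\mb)$ is monotone and homogeneous in $\Delta$,
depends only on the interior $\Delta^\circ$, and commutes with increasing unions.
For an integral polytope, it is the usual Seshadri constant of the polarized toric variety at very general points.

We also quote the following results.

\begin{itemize}
\item[(A)] (Demailly--P\u{a}un \cite[Theorems 0.1 and 0.9]{DP})
The K\"ahler cone is a connected component of the set of classes $\gamma \in H^{1,1}(X,\R)$
with $\gamma^{\dim V} \cdot V>0$ for all subvarieties $V$.
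In a smooth family of compact K\"ahler manifolds over a connected base,
a locally constant $(1,1)$-class which is K\"ahler on one fiber is K\"ahler on a very general fiber.
\item[(B)] (Demailly \cite{De})
The class of a closed positive $(1,1)$-current with locally bounded potentials is nef.
\item[(C)] (Popovici \cite{Po})
If $\beta,\gamma$ are nef classes on a compact K\"ahler manifold of dimension $l$
and $\beta^l>l\,\beta^{l-1}\gamma$, then $\beta-\gamma$ is big.
\item[(D)] (Barlet \cite{Ba}, Fujiki \cite{Fu}, Campana \cite{Ca})
The compact cycles of a complex manifold form a second countable complex space.
For a compact K\"ahler manifold, its irreducible components are compact.
A compact irreducible subspace of it is Moishezon
if its general member is reduced, irreducible and passes through a fixed point.
\end{itemize}

\section{Seshadri constants of big classes}

We start with the form of (A) that we use most often.

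\begin{lem}\label{criterion}
Let $\gamma$ be a K\"ahler class on $X$.
Let $\pi:Y \to X$ be a projective morphism from a manifold, which is an isomorphism over the complement of a finite set.
Let $G$ be an exceptional $\R$-divisor such that $-G$ is $\pi$-ample.
Then $\gamma-G$ is K\"ahler if and only if $(\gamma-G)^d \cdot \widetilde V>0$
for every subvariety $V \subset X$, where $d=\dim V$ and $\widetilde V$ is the strict transform.
\end{lem}

\begin{proof}
The condition is clearly necessary. Assume it, and let $0<\lambda \leq 1$.
The number
$(\gamma-\lambda G)^d \cdot \widetilde V=\gamma^d \cdot V+\lambda^d(-G)^d \cdot \widetilde V$
is positive, since it is positive at $\lambda=0$ and at $\lambda=1$.
The other subvarieties of $Y$ lie in fibers of $\pi$, where $-G$ is ample.
As $\gamma-\lambda G$ is K\"ahler for small $\lambda$, the lemma follows from (A).
\end{proof}

For a K\"ahler class $\gamma$, let $\ep(\gamma;\mb)$ be the supremum of the numbers $t$
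such that $\gamma-t\sum m_iE_i$ is nef on the blow-up at some $r$ distinct points.
By (A), the supremum is attained at very general points.
By Lemma \ref{criterion}, it does not decrease when weights are lowered or omitted, and
\begin{equation}\label{upper}
\ep(\gamma;\mb) \leq \min\Big\{\frac{\ep(\gamma;1)}{m_1},\ \Big(\frac{\gamma^n}{|\mb|_n}\Big)^{1/n}\Big\}.
\end{equation}

\begin{defn}\label{def sc}
Let $\alpha$ be a big class on $X$.
A \textit{K\"ahler model} of $\alpha$ is a K\"ahler class $\gamma=\pi^*\alpha-D$,
where $\pi:X' \to X$ is a modification and $D$ is an effective $\Q$-divisor.
We put $\ep(\alpha;\mb)=\sup_\gamma \ep(\gamma;\mb)$, the supremum being over all K\"ahler models.
\end{defn}

This is the moving Seshadri constant at very general points (cf.\ \cite[Lemma 3.10]{It1}).
For a K\"ahler class it agrees with the previous definition by Lemma \ref{criterion},
since $\gamma^d \cdot V \leq \alpha^d \cdot V$ for $V \not\subset \Supp D$.
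We have $\vol(\alpha)=\sup_\gamma \gamma^n$ by \cite{Bo}.
Hence \eqref{upper} holds for $\alpha$, with $\vol(\alpha)$ in place of $\gamma^n$.

A current has \textit{analytic singularities} if its local potentials have the form
$c\log\sum_j|f_j|^2+O(1)$ with $c \in \Q_{>0}$ and finitely many holomorphic functions $f_j$.
Let $\mathcal A(\alpha)$ be the set of K\"ahler currents in $\alpha$ with analytic singularities.
It is closed under rational convex combinations and under taking maxima of potentials.

\begin{rem}\label{models}
One passes between currents and models as follows (see \cite[Section 2]{DRWXZ}).
For $T \in \mathcal A(\alpha)$, there is a modification $\pi$ with centers over the polar set of $T$
such that $\pi^*T=R+[D]$, where $R$ has locally bounded potentials and dominates the pullback of a K\"ahler form.
By (B), the class $\{R\}$ is nef,
and there is an effective exceptional $\Q$-divisor $F$ such that
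$\{R\}-\eta F$ is a K\"ahler model for all rational $\eta \in (0,1]$.
Conversely, if $\omega$ is a K\"ahler form in a model $\pi^*\alpha-D$,
then $\pi$ is an isomorphism outside $\Supp D$ and $\pi_*(\omega+[D]) \in \mathcal A(\alpha)$.
\end{rem}

The next lemma says that a transcendental class has good models which stay uniformly far from all divisor classes.

\begin{lem}\label{uniform}
Let $\alpha \notin N^1(X)$ be big.
There are constants $\ep_0>0$ and $0 \leq \kappa<1$ with the following property.
There exist K\"ahler models $(X',\gamma)$ of $\alpha$, with $\gamma^n$ arbitrarily close to $\vol(\alpha)$,
such that $\ep(\gamma;1) \geq \ep_0$ and
\begin{equation}\label{angle}
(\xi^2\gamma^{n-2})\,\gamma^n \leq \kappa^2(\xi\gamma^{n-1})^2 \quad \text{for all } \xi \in N^1(X').
\end{equation}
\end{lem}

\begin{proof}
After a modification, we may assume that $\alpha-D_0$ contains a K\"ahler form $\omega_0$
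for an effective $\Q$-divisor $D_0$.
Fix a rational $\delta>0$ and a K\"ahler form $\omega_1$ in $\alpha-(1+2\delta)D_0$.
Put $U=X \setminus \Supp D_0$.
The kernel of $H^2(X,\R) \to H^2(U,\R)$ is spanned by the components of $D_0$,
so $\alpha|_U$ is not in the image of $N^1(X)$.
By Poincar\'e duality on $U$, there is a closed $(2n-2)$-form $\Theta$ with compact support in $U$
which pairs to $1$ with $\alpha$ and to $0$ with $N^1(X)$.
Fix a compact neighborhood $K \subset U$ of its support.

To compute $\vol(\alpha)$, it suffices to use currents $T \in \mathcal A(\alpha)$ less singular than $\omega_0+[D_0]$.
Indeed, taking the maximum of two potentials adds an effective divisor to the nef class $\{R\}$ and keeps it nef,
so it does not decrease $\{R\}^n$.
By Remark \ref{models}, we obtain models $\gamma=\pi^*\alpha-D$ with $\gamma^n$ close to $\vol(\alpha)$,
such that $\pi$ is an isomorphism over $U$ and $D \leq (1+\delta)\pi^*D_0$.

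The divisor $G=(1+2\delta)\pi^*D_0-D$ is effective with support $X' \setminus U$.
Choose a K\"ahler form $\omega' \in \gamma$ and write $\pi^*\omega_1+[G]=\omega'+dd^cu$.
Then $u$ is smooth on $U$ and tends to $-\infty$ along $X' \setminus U$.
Replacing $u$ by a regularized maximum of $u$ and a very negative constant,
we get a K\"ahler form $\omega \in \gamma$ which equals $\omega_1$ on $K$.

We can add to $\omega$ a logarithmic pole of fixed size inside $K$, cut off so that positivity is kept.
By (B), this gives $\ep(\gamma;1) \geq \ep_0$ with $\ep_0$ independent of the model.

If $\xi\gamma^{n-1}=0$, then \eqref{angle} holds by the Hodge index theorem.
Otherwise, normalize $\xi\gamma^{n-1}=\gamma^n$.
The $\omega$-harmonic representative $h$ of $\gamma-\xi$ is primitive, so
\[
\gamma^n-\xi^2\gamma^{n-2}=-(\gamma-\xi)^2\gamma^{n-2}=c_n\|h\|_{L^2(\omega)}^2
\]
for a dimensional constant $c_n>0$.
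On the other hand, $1=\int h \wedge \Theta \leq \|h\|_{L^2(\omega)}\|\Theta\|_{L^2(\omega_1)}$.
Thus $\gamma^n-\xi^2\gamma^{n-2} \geq c$ for a constant $c>0$ independent of the model.
We may take $\kappa^2=\max\{0,1-c/\vol(\alpha)\}$.
\end{proof}

\section{Chains of infinitely near points}

\begin{defn}
A germ of a smooth curve at $p_1 \in X_0=X$ determines a \textit{chain} $p_1,\ldots,p_r$ of length $r$.
Here $X_i \to X_{i-1}$ is the blow-up at $p_i$ with exceptional divisor $E_i$,
and $p_{i+1}$ is the point where the strict transform of the germ meets $E_i$.
We write $e_i$ for the total transform of $E_i$ on any later blow-up.
For a subvariety $V \subset X$, let $\mu_i(V)$ be the multiplicity at $p_i$ of its strict transform.
\end{defn}

Multiplicities do not increase under point blow-ups, so $\mu_1(V) \geq \mu_2(V) \geq \cdots$.
For $\gamma \in H^{1,1}(X,\R)$ and $d=\dim V$, we have
\[
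\gamma e_i=0, \qquad e_ie_j=0 \ \ (i \neq j), \qquad (-e_i)^d \cdot \widetilde V=-\mu_i(V).
\]

Take coordinates in which the germ is the $z_1$-axis.
The ideal $I_k=(z_1^k,z_2,\ldots,z_n)$ generates $\mathcal O(-e_1-\cdots-e_k)$ on $X_r$,
and a comparison of fans shows that $X_r$ is the normalized blow-up of $I_1 \cdots I_r$.
Hence $-\sum t_ie_i$ is relatively ample whenever $t_1>\cdots>t_r>0$.
For such $\tb=(t_1,\ldots,t_r)$ and a K\"ahler class $\gamma$, Lemma \ref{criterion} says that
\begin{equation}\label{chain criterion}
\gamma-\sum t_ie_i \text{ is K\"ahler}
\iff \gamma^d \cdot V>\sum t_i^d\mu_i(V) \text{ for all } V .
\end{equation}

\begin{lem}\label{separate}
If $\gamma-\sum t_ie_i$ is K\"ahler for some chain, then $\ep(\gamma;\tb) \geq 1$.
\end{lem}

\begin{proof}
In the product of $X$ and a small disc, blow up successively the strict transforms of the sections
$\tau \mapsto (i\tau,0,\ldots,0)$, $i=1,\ldots,r$.
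This gives a smooth family with central fiber $X_r$, whose other fibers are blow-ups at $r$ distinct points.
Now apply (A).
\end{proof}

Fix a K\"ahler class $\gamma$ and a coordinate ball $U \subset X$, and write $z'=(z_2,\ldots,z_n)$.
A point $b=(p,a_1,\ldots,a_{r-1})$ of $B=U \times (\C^{n-1})^{r-1}$ defines the chain along the germ
\[
z'-z'(p)=\sum_{j} a_j(z_1-z_1(p))^j .
\]
If $k \geq 2$ and only $a_{k-1}$ varies, then $p_1,\ldots,p_{k-1}$ stay fixed
and $p_k$ runs through an affine chart of $E_{k-1}$.
We call $b$ \textit{generic} for $\gamma$ if every subvariety $V$, of dimension $d$, satisfies the following.
\begin{itemize}
\item[(i)] $\gamma^d \cdot V \geq \ep(\gamma;1)^d\mu_1(V)$.
\item[(ii)] For every $b'$ close enough to $b$, there is a $d$-dimensional subvariety $V_{b'}$
with $\gamma^d \cdot V_{b'}=\gamma^d \cdot V$, whose multiplicities along $b'$ are those of $V$ along $b$.
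\end{itemize}

\begin{lem}\label{generic}
Almost every $b \in B$ is generic for $\gamma$.
\end{lem}

\begin{proof}
Condition (i) holds when $p$ is very general.
For (ii), let $\mathcal X \to B$ be the smooth family of the blow-ups $X_r$.
Since $B$ is Stein, every compact subvariety of $\mathcal X$ lies in a fiber.
Those not contained in the exceptional locus form an open subset of the cycle space of $\mathcal X$,
which maps holomorphically to $B$.
By (D), this subset is a countable union of connected complex manifolds.
On each of them, the intersection numbers with $\gamma^d$ and $e_i^d$ are constant.
By Sard's theorem, almost every $b$ is a regular value of all these maps, and such a $b$ satisfies (ii).
\end{proof}

\begin{prop}\label{cover}
Consider a chain which is generic for a K\"ahler class $\gamma$,
and numbers $\ep(\gamma;1)>t_1>\cdots>t_r>0$ with $\sum t_i^n<\gamma^n$.
Suppose that $\gamma-\sum t_ie_i$ is nef but not K\"ahler.
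Then there are an integer $2 \leq k \leq r$ and a subvariety $V$ of dimension $d<n$,
with multiplicities $\mu_i=\mu_i(V)$, such that the following hold on $Y=X_{k-1}$.
\begin{itemize}
\item[(1)] $\gamma^d \cdot V=\sum_{i \leq k}t_i^d\mu_i$.
\item[(2)] The class $\beta=\gamma-\sum_{i<k}t_ie_i$ is nef.
\item[(3)] A compact irreducible family $S$ of $d$-cycles covers $Y$.
Its general member $V_\sigma$ is reduced and irreducible, and satisfies
$\gamma^d \cdot V_\sigma=\gamma^d \cdot V$ and $(-e_i)^d \cdot V_\sigma=-\mu_i$ for $i<k$.
\end{itemize}
\end{prop}

\begin{proof}
By \eqref{chain criterion}, some $V$ satisfies $\gamma^d \cdot V=\sum t_i^d\mu_i$.
We have $V \neq X$ because $\sum t_i^n<\gamma^n$.
Let $k$ be the last index with $\mu_k>0$.
Then (1) holds, and $k \geq 2$ by (i).
By \eqref{chain criterion} again, $\gamma-\lambda\sum_{i<k}t_ie_i$ is K\"ahler for $0<\lambda<1$, which gives (2).

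Apply (ii), varying only $a_{k-1}$.
For each $x \in E_{k-1}$ near $p_k$, we obtain a subvariety of $Y$ through $x$,
not contained in $E_{k-1}$, with the intersection numbers required in (3).
By (D), one irreducible component $S$ of the cycle space of $Y$ contains these subvarieties
for a Zariski dense set of $x \in E_{k-1}$.
It is compact, and its general member is reduced and irreducible.
The union of its members is therefore an irreducible closed analytic subset of $Y$.
This subset strictly contains the divisor $E_{k-1}$, so it is $Y$.
\end{proof}

The first application is a weighted form of K\"uchle's inequality \cite[Theorem 1.1]{Ku}.

\begin{prop}\label{kuchle}
For every $n$-dimensional convex set $\Delta \subset \R^n$ and every $\mb$,
\[
\ep(\Delta;\mb) \geq \min\Big\{\frac{\ep(\Delta;1)}{m_1},\ \Big(\frac{\Vol(\Delta)}{N(\mb)}\Big)^{1/n}\Big\}.
\]
\end{prop}

\begin{proof}
Exhaust $\Delta^\circ$ by rational polytopes with smooth normal fans.
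It is then enough to prove the corresponding inequality
for the class $\gamma$ of an ample line bundle on a smooth projective variety.
By Lemma \ref{separate} and a small increase of the weights, it suffices to show the following:
for a generic chain, $\gamma-\sum t_ie_i$ is K\"ahler
whenever $\ep(\gamma;1)>t_1>\cdots>t_r>0$ and $N(\tb)<\gamma^n$.

Suppose not.
After multiplying $\tb$ by a number in $(0,1]$, the class is nef but not K\"ahler,
and Proposition \ref{cover} applies.
Put $y_i=t_i^{d-1}\mu_i/(\gamma^d \cdot V)$.
Then $y_1 \geq \cdots \geq y_k$ and $\sum_{i \leq k}t_iy_i=1$.

Let $x_1,\ldots,x_{k-1} \geq 0$ be rational with $\sum x_i^n<\gamma^n$.
Vanishing to order $lx_i$ at a smooth point imposes at most $(lx_i)^n/n!+O(l^{n-1})$ conditions,
so a multiple of $\gamma-\sum_{i<k}x_ie_i$ is effective on $Y$.
Its support does not contain a general $V_\sigma$.
Intersecting with $\beta^{d-1} \cdot V_\sigma$, we get $\sum_{i<k}x_iy_i \leq 1$.
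With $s=n/(n-1)$, the duality between $\ell^n$ and $\ell^s$ gives
$(\sum_{i<k}y_i^s)^{1/s} \leq (\gamma^n)^{-1/n}$.
Since $y_k$ is the smallest of the $y_i$, H\"older's inequality yields
\[
1=\sum_{i \leq k}t_iy_i
\leq \Big(\sum_{i \leq k}t_i^n\Big)^{1/n}\Big(\frac{k}{k-1}\sum_{i<k}y_i^s\Big)^{1/s}
\leq \Big(\frac{N(\tb)}{\gamma^n}\Big)^{1/n},
\]
a contradiction.
\end{proof}

In the second application, the covering family sweeps out a moving divisor whose class is close to $\gamma$.
For curves on surfaces, such a use of the self-intersection of a moving divisor goes back to Ein--Lazarsfeld \cite{EL}.

\begin{prop}\label{transcendental}
Let $\gamma$ be a K\"ahler class on $X$ which satisfies \eqref{angle} for all $\xi \in N^1(X)$,
where $0 \leq \kappa<1$.
For a generic chain, $\gamma-\sum t_ie_i$ is K\"ahler whenever
\[
\frac{1-\kappa}{n-1}\,\ep(\gamma;1)>t_1>\cdots>t_r>0
\quad \text{and} \quad \sum t_i^n<\gamma^n .
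\]
\end{prop}

\begin{proof}
Suppose not. After rescaling $\tb$ as before, Proposition \ref{cover} applies. By (i),
\[
q:=\frac{\beta^d \cdot V_\sigma}{\gamma^d \cdot V_\sigma}
=\frac{t_k^d\mu_k}{\gamma^d \cdot V}
\leq \Big(\frac{t_1}{\ep(\gamma;1)}\Big)^d<\frac{1-\kappa}{n-1}.
\]

The general members of $S$ are strict transforms of subvarieties through $p_1$, so $S$ is Moishezon by (D).
Replace $S$ by a smooth projective model, and then by a general complete intersection of dimension $n-d$.
The family still covers $Y$, because an ample divisor meets every compact subvariety of $S$.
Let $Z$ be a K\"ahler resolution of the incidence variety in $S \times Y$,
with projections $f:Z \to S$ and $g:Z \to Y$.
The map $g$ is surjective and generically finite,
and it maps a general fiber of $f$ bimeromorphically onto the corresponding $V_\sigma$.

Let $H$ be a general member of a very ample linear system on $S$, and let $G$ be a component of $f^*H$.
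By Bertini's theorem, $G$ is smooth and dominates a component of $H$.
We claim that
\begin{equation}\label{swept}
\beta^{n-1} \cdot G \leq (n-1)\,q\,\gamma^{n-1} \cdot G .
\end{equation}
Note that $\beta^j\gamma=\gamma^{j+1}$ for all $j$.
If \eqref{swept} fails, then $(\beta-q'\gamma)|_G$ is big for some $q'>q$, by (C).
Its intersection with the product of nef classes $\beta^{d-1}(f^*H)^{n-1-d}$ is then nonnegative.
But this number is a positive multiple of $(\beta^d-q'\gamma^d) \cdot V_\sigma<0$.
This proves the claim.

Consider the effective divisor $M=g_*f^*H$ on $Y$.
Write its class as $\xi-\sum_{i<k}c_ie_i$ with $\xi \in N^1(X)$.
As $H$ is general, $M$ is nonzero and has no exceptional component, so $\xi\gamma^{n-1}>0$.
Summing \eqref{swept} over $G$, we obtain
\[
\bigl(1-(n-1)q\bigr)\,\xi\gamma^{n-1} \leq \sum_{i<k}c_it_i^{n-1}.
\]
Two general choices of $H$ give divisors $M$ without common components.
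Hence $M^2\beta^{n-2} \geq 0$, that is, $\sum_{i<k}c_i^2t_i^{n-2} \leq \xi^2\gamma^{n-2}$.
The Cauchy--Schwarz inequality and \eqref{angle} now give
\[
\sum_{i<k}c_it_i^{n-1}
\leq (\xi^2\gamma^{n-2})^{1/2}\Big(\sum_{i<k}t_i^n\Big)^{1/2}
\leq \kappa\,\xi\gamma^{n-1}.
\]
Thus $1-(n-1)q \leq \kappa$, contrary to the bound on $q$.
\end{proof}

\section{Okounkov bodies and Seshadri constants}

\subsection{Preliminaries}

\begin{defn}\label{def body}
Let $\alpha$ be a big class on $X$.
Fix holomorphic coordinates $z$ centered at $p \in X$ and a monomial order $>$, extended to $\Q^n$.
If $T \in \mathcal A(\alpha)$ has local potential $c\log\sum_j|f_j|^2+O(1)$ at $p$, put
$\nu(T)=c\min_j\nu(f_j)$.
The \textit{Okounkov body} $\Delta_{z,>}(\alpha)$ is the closure of $\nu(\mathcal A(\alpha))$ in $\R^n$.
\end{defn}

The vector $\nu(T)$ is well defined, since a valuation has the same minimum on an ideal and on its integral closure.
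The map $\nu$ respects rational convex combinations, so the body is convex.
For the degree-lexicographic order, we have
\begin{equation}\label{volume formula}
\Vol(\Delta_{z,>}(\alpha))=\vol(\alpha).
\end{equation}
This is \cite[Theorem 1.1]{DRWXZ} for the blow-up at $p$ and a linear flag in the exceptional divisor,
after the unimodular change $u \mapsto (|u|,u_1,\ldots,u_{n-1})$.
That theorem allows all positive currents with analytic singularities on the blow-up.
They give the same closure: on a resolution, an arbitrarily small convex combination with a K\"ahler model
turns such a current into a K\"ahler model, and Remark \ref{models} applies.

\begin{lem}\label{convex}
Let $\Delta \subset \R^n$ be a convex set.
\begin{itemize}
\item[(1)] If $\Delta \subset \{0 \leq u_n \leq c\}$, then $\ep(\Delta;\mb) \leq c/m_1$.
\item[(2)] If $\Delta \subset \Sigma(c,\ldots,c)$ and $r \geq 2$, then $\ep(\Delta;\mb) \leq c/(m_1+m_2)$.
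\item[(3)] If $\Delta$ is an $n$-dimensional integral polytope and $r=\Vol(\Delta)$, then $\ep(\Delta;1^r)=1$.
\end{itemize}
\end{lem}

\begin{proof}
For (1), restrict the Laurent polynomials to the line through the first point parallel to the $x_n$-axis.
For (2), restrict them to the line through the first two points.
In degree $k$, both restrictions are polynomials in one variable of degree at most $kc$, which gives the bounds.

For (3), $n$ general sections of the toric line bundle $L_\Delta$ meet transversally in $r$ points of the torus.
On the blow-up at these points, $L_\Delta-\sum E_i$ is free, so $\ep(\Delta;1^r) \geq 1$ by semicontinuity.
The volume bound gives the opposite inequality.
\end{proof}

\begin{lem}\label{simplex}
Let $\gamma=\pi^*\alpha-D$ be a K\"ahler model, and let $z$ be coordinates at $p \notin \pi(\Supp D)$.
Suppose that $\gamma-\sum t_ie_i$ is K\"ahler for the chain along the $z_1$-axis
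and rational numbers $t_1>\cdots>t_r=t>0$.
If $>$ refines the weight $w=(1,r,\ldots,r)$, then
$\Delta_{z,>}(\alpha) \supset \Sigma(rt,t,\ldots,t)$.
\end{lem}

\begin{proof}
By Remark \ref{models}, there is $T \in \mathcal A(\alpha)$
which is smooth on a punctured neighborhood of $p$ and has local potential
\[
\phi=\sum_{k=1}^r(t_k-t_{k+1})\log(|z_1|^{2k}+|z'|^2)+O(1), \qquad t_{r+1}=0 .
\]
In particular $w \cdot \nu(T) \geq rt$.
Let $u \in \Q^n_{\geq 0}$ satisfy $w \cdot u<rt$.
On a small ball around $p$, replace $\phi$ by
\[
\max\Big\{\phi,\ \sum_j u_j\log|z_j|^2+|z|^2-c\Big\}.
\]
For large $c$, nothing changes near the boundary.
We obtain $T' \in \mathcal A(\alpha)$ with $\nu(T')=\min\{\nu(T),u\}=u$.
\end{proof}

Our examples are abelian varieties close to a torus without subvarieties.
Such tori were used for packing problems by Entov--Verbitsky \cite{EV}.

\begin{lem}\label{abelian}
Fix $\mb$, $\eta>0$, and coprime integers $0<a \leq b<2a$.
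There is a polarized abelian variety $(X,L)$ of dimension $n$ with the following properties.
\begin{itemize}
\item[(1)] $\ep(L;\mb) \geq (1-\eta)(L^n/|\mb|_n)^{1/n}$.
\item[(2)] For any local coordinate system on $X$,
the monomial valuation $v$ with weights $(a,b,\ldots,b)$ satisfies
$v(s) \leq (1+\eta)\,k\,(ab^{n-1}L^n)^{1/n}$ for all $0 \neq s \in H^0(X,kL)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\omega=\sum dx_j \wedge dy_j$ be the flat form on $\C^n$.
Choose a lattice $\Lambda_0$ such that $\C^n/\Lambda_0$ has no proper subvarieties;
a very general lattice has this property.

Fix a projective bimeromorphic morphism from a manifold onto a small ball in $\C^n$,
which is an isomorphism over the complement of a finite set, and an exceptional $\R$-divisor $G$.
These data make sense on $\C^n/\Lambda$ whenever the ball embeds.
The condition that $\omega-G$ be K\"ahler is open in $\Lambda$.
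Indeed, write a K\"ahler form in this class as $\omega+dd^c\varphi$ outside the finite set.
Transport $\varphi$ to a nearby torus by a diffeomorphism which is the identity near the finite set
and $C^2$-close to the identity elsewhere.
The new form is unchanged near the exceptional locus and remains positive away from it.

First take the blow-up at $r$ points and $G=t\sum m_iE_i$, with $t$ slightly below the volume bound.
By Lemma \ref{criterion}, $\omega-G$ is K\"ahler for $\Lambda_0$.
So the inequality in (1) holds for the class of $\omega$ when $\Lambda$ is near $\Lambda_0$.

Next take a toric resolution of the $(a,b,\ldots,b)$-weighted blow-up at the origin.
Let $E$ be the pullback of the exceptional divisor of the weighted blow-up,
so that $(-E)^{n-1}E=1/P$ with $P=ab^{n-1}$.
Choose $t$ slightly below $(P\omega^n)^{1/n}$,
and an exceptional $\R$-divisor $G$ close to $tE$ such that $-G$ is relatively ample.
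By Lemma \ref{criterion}, $\omega-G$ is K\"ahler for all lattices $g\Lambda_0$ with $g \in U(n)$.
Since $U(n)$ is compact, the same holds for all $g\Lambda$ when $\Lambda$ is near $\Lambda_0$.
For an effective divisor $D$ of class $l\omega$ on such a torus, we get
\[
0 \leq (\omega-G)^{n-1}(l\omega-v(D)E)=l\omega^n-v(D)\,(-G)^{n-1}E .
\]
The number $(-G)^{n-1}E$ is close to $t^{n-1}/P$.
Hence $v(D) \leq (1+\eta)\,l\,(P\omega^n)^{1/n}$ if the approximations are close enough.

Because $a \leq b<2a$, the valuation $v$ depends only on the center of the coordinates
and the tangent line of the $z_1$-axis.
By translations and unitary rotations, the last bound thus holds for every coordinate system on $\C^n/\Lambda$.
Finally, choose $\Lambda \subset \Q(\sqrt{-1})^n$.
Then a multiple of $\omega$ represents an ample line bundle $L$, and both inequalities are invariant under scaling.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

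\begin{proof}[Proof of Theorem \ref{main} (1)]
By \eqref{ito}, we only need to treat a big class $\alpha$.
Put $\Delta=\Delta_{z,>}(\alpha)$, with $z$ centered at $p$, and let $0<t<\ep(\Delta;\mb)$.

We first construct a function with the required poles on the torus.
There are $k$, a finite set $A \subset k\Delta^\circ \cap \Z^n$ and distinct points $q_1,\ldots,q_r \in (\C^\times)^n$
at which the span of the monomials $x^u$, $u \in A$, separates jets of orders $\lceil ktm_i\rceil$.
Let $(g_j)$ be a basis of the subspace of functions vanishing to order at least $\lceil ktm_i\rceil$ at each $q_i$.
These functions generate the corresponding power of the maximal ideal at $q_i$.
Hence $\psi=\frac1k\log\sum_j|g_j|^2$ has an isolated logarithmic pole at $q_i$ with coefficient at least $tm_i$.
Near $q_i$, take its maximum with $tm_i\log|x-q_i|^2-c$ for large $c$.
We may thus assume that
\[
\psi=tm_i\log|x-q_i|^2+O(1) \quad \text{near } q_i .
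\]

Choose $T_1,\ldots,T_s \in \mathcal A(\alpha)$
such that $A/k$ lies in the interior of the convex hull of the points $u^j=\nu(T_j)$. Put
\[
h(x)=\max_j\, u^j \cdot \Log x, \qquad \Log x=(\log|x_1|^2,\ldots,\log|x_n|^2).
\]
Then $h-\psi \to +\infty$ as $|\Log x| \to \infty$.

Next we approximate $h$ by potentials in $\alpha$.
Write $T_j=\theta+dd^c\varphi_j$ for a smooth form $\theta \in \alpha$, and $\theta=dd^c\rho$ near $p$.
Near $p$ we have $\rho+\varphi_j=c_j\log\sum_l|f_{jl}|^2+O(1)$.
By \cite[Lemma 5.4]{It1}, there is $a \in \Z_{>0}^n$ such that $a \cdot v>a \cdot u$
whenever $u$ is one of the $\nu(f_{jl})$ and $v \in \N^n$ satisfies $v>u$.
For $\tau>0$, put
\[
\iota_\tau(x)=(\tau^{a_1}x_1,\ldots,\tau^{a_n}x_n), \qquad
\varphi_\tau=\max_j\bigl(\varphi_j-(a \cdot u^j)\log\tau^2\bigr).
\]
Then $T_\tau=\theta+dd^c\varphi_\tau$ belongs to $\mathcal A(\alpha)$.
As $\tau \to 0$, the function $\tau^{-2a \cdot u^j/c_j}\sum_l|f_{jl} \circ \iota_\tau|^2$
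converges locally uniformly to a positive multiple of $|x^{u^j/c_j}|^2$.
Therefore there is a constant $c_0$ such that, for every compact $K \subset (\C^\times)^n$,
\begin{equation}\label{approx}
|(\rho+\varphi_\tau) \circ \iota_\tau-h| \leq c_0 \quad \text{on } K
\end{equation}
once $\tau$ is small enough. Note that $c_0$ does not depend on $K$.

Now we glue.
Take small disjoint closed balls $B_i$ around $q_i$ containing no other pole of $\psi$.
Add a constant to $\psi$ so that $\psi>h+c_0$ near every $\partial B_i$.
Then take $K=\{|\Log x| \leq c_1\}$ so large that its interior contains the balls and $\psi<h-c_0$ near $\partial K$.
Fix $\tau$ satisfying \eqref{approx}, and identify $K$ with $\iota_\tau(K) \subset X$.
Replace the local potential $\rho+\varphi_\tau$ of $T_\tau$ by $\psi$ on $\bigcup B_i$,
and by $\max\{\psi,\rho+\varphi_\tau\}$ on the rest of $K$.
The definitions agree near $\partial B_i$, and nothing changes near $\partial K$.
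We obtain a closed positive current $T' \in \alpha$ which equals $T_\tau$ outside $K$.

Resolve $\pi^*T_\tau=R+[D]$ as in Remark \ref{models}.
By \eqref{approx}, $\pi$ is an isomorphism over $K$.
The positive current $\pi^*T'-[D]$ has locally bounded potentials,
except for the poles $tm_i\log|x-q_i|^2$.
By (B), $\{R\}-t\sum m_iE_i$ is nef on the blow-up at the $q_i$.
The K\"ahler model
\[
\{R\}-\eta F=(1-\eta)\{R\}+\eta(\{R\}-F)
\]
thus has Seshadri constant at least $(1-\eta)t$.
Letting $\eta \to 0$ and $t \to \ep(\Delta;\mb)$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2)]
We claim that
\begin{equation}\label{two invariants}
\ep(\cW;\mb) \leq \min\Big\{\frac{\ep(\Delta;1)}{m_1},\ \Big(\frac{\Vol(\Delta)}{|\mb|_n}\Big)^{1/n}\Big\}.
\end{equation}
By Proposition \ref{kuchle}, the right-hand side is at most $C(\mb)\,\ep(\Delta;\mb)$, so the claim suffices.

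Let $\cW=W_\bullet$ be a graded linear series.
If $W_k$ separates $s$-jets at a general point, it does so at the very general center $p$.
Since the order refines the degree, $k\Delta$ then contains every $u \in \N^n$ with $|u| \leq s$.
Thus $\ep(\Delta;1) \geq \ep(W_\bullet;1) \geq m_1\ep(W_\bullet;\mb)$.
For the second bound we may assume that $\Vol(\Delta)$ is finite.
Then $\Delta$, being $n$-dimensional, is bounded, and
\[
\dim W_k=\#\nu(W_k \setminus 0) \leq \#(k\Delta \cap \Z^n)=\Vol(\Delta)\,k^n/n!+o(k^n).
\]
Counting jets, as in \cite[Lemma 3.8 (4)]{It1}, gives the second bound.

Let $\cW=\alpha$ be a big class.
Choose K\"ahler models $\gamma_j$ with $\ep(\gamma_j;1) \to \ep(\alpha;1)$.
A very general point $p$ avoids the images of their divisors and computes all the constants $\ep(\gamma_j;1)$.
Lemma \ref{simplex} with $r=1$ shows that $\Delta \supset \Sigma(t,\ldots,t)$ for all rational $0<t<\ep(\alpha;1)$.
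Hence $\ep(\Delta;1) \geq \ep(\alpha;1)$.
Now \eqref{two invariants} follows from \eqref{upper} and \eqref{volume formula}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (3)]
Apply Lemma \ref{abelian} with $\mb=1^r$ and $a=b=1$.
By part (2) of that lemma, a generic infinitesimal body $\Delta$ of $L$ lies in $\Sigma(c,\ldots,c)$
with $c=(1+\eta)(L^n)^{1/n}$.
By Lemma \ref{convex} (2), $\ep(\Delta;1^r) \leq c/2$. Therefore
\[
\frac{\ep(L;1^r)}{\ep(\Delta;1^r)} \geq \frac{1-\eta}{1+\eta} \cdot 2r^{-1/n},
\]
and $\eta>0$ is arbitrary.
\end{proof}

\subsection{Proof of Theorem \ref{gap}}

\begin{proof}
Seshadri constants are monotone and homogeneous in $\mb$.
Decreasing $\lambda$ slightly, we may therefore assume that $m_1,m_2$ are coprime integers.
Put $a=m_1$ and $b=m_1+m_2<2a$.
Take $(X,L)$ from Lemma \ref{abelian}, and set $\mu=(1+\eta)(ab^{n-1}L^n)^{1/n}$.

Let $z$ and $>$ be arbitrary, and put $\Delta=\Delta_{z,>}(L)$.
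Permuting the coordinates, we may assume that the standard basis satisfies $\eb_1<\cdots<\eb_n$.
Let $v$ be the monomial valuation with weights $(a,b,\ldots,b)$ in these coordinates.
For $0 \neq s \in H^0(X,kL)$, put $u=\nu(s)$ and choose an exponent $u'$ of $s$ with
\[
au'_1+b(u'_2+\cdots+u'_n)=v(s) \leq k\mu .
\]
Then $u \leq u'$. Here and below, vectors are compared in the monomial order.

If $b\eb_1<a\eb_n$, then
\[
bu_n\eb_n \leq bu \leq bu' \leq v(s)\,\eb_n .
\]
Hence $\Delta \subset \{0 \leq u_n \leq \mu/b\}$.
If $b\eb_1>a\eb_n$, then
\[
a|u|\,\eb_1 \leq au \leq au' \leq v(s)\,\eb_1 .
\]
Hence $\Delta \subset \Sigma(\mu/a,\ldots,\mu/a)$.
In both cases, Lemma \ref{convex} gives $\ep(\Delta;\mb) \leq \mu/(ab)$.
Together with Lemma \ref{abelian} (1), this yields
\[
\Big(\frac{\ep(\Delta;\mb)}{\ep(L;\mb)}\Big)^n
\leq \Big(\frac{1+\eta}{1-\eta}\Big)^n\,\frac{m_1^n+m_2^n}{a^{n-1}b}.
\]
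The right-hand side is less than $\lambda^n$ for small $\eta$.
\end{proof}

\subsection{Proof of Theorem \ref{equality}}

\begin{proof}
Take $\ep_0$, $\kappa$ and a sequence of K\"ahler models $\gamma_j$ with $\gamma_j^n \to \vol(\alpha)$
from Lemma \ref{uniform}.
By construction, these models are isomorphisms over a common Zariski open set $U$, which their divisors avoid.
Let $r$ be so large that
\[
t=\sqrt[n]{\vol(\alpha)/r}<\frac{1-\kappa}{n-1}\,\ep_0 .
\]
By Lemma \ref{generic}, some chain of length $r$ starting in $U$ is generic for all $\gamma_j$.
Choose coordinates $z$ in which it follows the $z_1$-axis,
and a monomial order $>$ refining the weight $(1,r,\ldots,r)$.
Put $\Delta=\Delta_{z,>}(\alpha)$.

Let $t>t_1>\cdots>t_r>0$, with all $t_i$ rational.
For large $j$ we have $\sum t_i^n<\gamma_j^n$,
so $\gamma_j-\sum t_ie_i$ is K\"ahler by Proposition \ref{transcendental}.
Applying Lemma \ref{simplex} and letting $t_r \to t$, we get
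\[
\Delta \supset \Sigma(rt,t,\ldots,t).
\]

For the opposite inclusion, let $P \subset \Delta$ be an $n$-dimensional rational polytope.
Choose $l$ such that $lP$ is integral, and put $r'=\Vol(lP)$.
By Lemma \ref{convex} (3), Theorem \ref{main} (1) and \eqref{upper},
\[
1/l=\ep(P;1^{r'}) \leq \ep(\alpha;1^{r'}) \leq (\vol(\alpha)/r')^{1/n},
\]
that is, $\Vol(P) \leq \vol(\alpha)$.
Hence $\Vol(\Delta) \leq rt^n$, and the closed convex set $\Delta$ equals $\Sigma(rt,t,\ldots,t)$.
Finally, Lemma \ref{convex} (3) applied to $\Sigma(r,1,\ldots,1)$ gives
$t=\ep(\Delta;1^r) \leq \ep(\alpha;1^r) \leq t$.
\end{proof}

\begin{rem}
A generic infinitesimal body $\Delta$ gives the exact value whenever the Seshadri constant is small.
Indeed, by \eqref{two invariants} and Proposition \ref{kuchle},
we have $\ep(\cW;\mb)=\ep(\Delta;\mb)$ as soon as $\ep(\cW;\mb)^n \leq \Vol(\Delta)/N(\mb)$.
\end{rem}

\end{document}
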